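\documentclass[a4paper,final]{amsart}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\R}{\mathbb{R}}

\title[Simultaneous Rotation of Parallel Line Segments]{Simultaneous Rotation of Parallel Line Segments by Squeezing a Perron Tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In 2024, K\"ok\'enyesi showed that a square can be turned all the way round so that each of its initially vertical segments sweeps an arbitrarily small area. We give a short, self-contained proof. A classical Kakeya motion of one segment, squeezed horizontally, yields a rotation by a small angle that works for all the segments at once. Repeating it gives the full rotation.

The motion is explicit. As a by-product, every initially vertical strip of width $w$ can be made to sweep area $O(1/\log(1/w))$, which is the best possible order.
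\end{abstract}

\maketitle

\section{Introduction}

Kakeya's needle problem of 1917 asks how much area is needed to turn a unit segment round in the plane. Besicovitch \cite{besi} found that any positive area is enough, and Davies \cite{Da} extended this to finite unions of parallel segments. In 2024, K\"ok\'enyesi \cite[Theorem~1.1]{Ko} obtained a single motion that works for a whole continuum of parallel segments. Our aim is to give a simple proof of his theorem.

\begin{theorem}[K\"ok\'enyesi]\label{t:main}
Let $\varepsilon>0$. The square $[0,1]^2$ has a full rotation during which each of the segments $\{t\}\times[0,1]$, $0\le t\le 1$, sweeps a set of area less than $\varepsilon$.
\end{theorem}

Here a \emph{motion} is a continuous path $(M_u)_{u\in[0,1]}$ of orientation preserving isometries of the plane, and a set $X$ \emph{sweeps} $\bigcup_u M_u(X)$. A \emph{full rotation} is a motion that starts and ends at the identity, and along which the angle of rotation changes by $2\pi$. We write $\lambda$ for area.

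Several related results describe which sets can be moved in small area. Cs\"ornyei, H\'era and Laczkovich \cite{CHL} showed that among continua only segments and circular arcs can qualify. An arc can be brought to any position in arbitrarily small area if it is short enough (H\'era and Laczkovich \cite{HL}), and in fact if it is shorter than a semicircle (Chang and Cs\"ornyei \cite{CC}). Joseph, Keleti, K\"ok\'enyesi, M\'ath\'e and Schmidt \cite{JKKMS} recently proved the same for a circle with two antipodal points removed. In \cite{Ko}, Theorem~\ref{t:main} is the tool for moving surfaces in $\R^3$, such as cylinders, in arbitrarily small volume.

The proof in \cite{Ko}, the only earlier one we know of, lifts the problem to $\R^3$ and encodes planes by points of a hyperbolic cylinder. It then shows that a compact set built by an infinite iteration of Talagrand \cite{Ta} has measure zero under a two-parameter family of curved projections. A semicontinuity argument makes the resulting bounds uniform in $t$, and a compactness argument with P\'al joins produces the motion. Of these steps we keep only the P\'al joins. In particular, we neither use nor reprove the null set of planes in \cite[Lemma~1.2]{Ko}. The one construction we need is finite and concerns a single segment in the plane.

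Call the segment
\[
I(a,b,m)=\{(a+my,\;b+y):0\le y\le 1\}
\]
the \emph{needle} with \emph{foot} $(a,b)$ and \emph{slope} $m$. Thus slopes are measured from the vertical, and a needle has height $1$ rather than length $1$. The following is a form of Besicovitch's theorem. We prove it in full in Section~\ref{s:needle}.

\begin{lemma}\label{l:needle}
For every $\varepsilon>0$ there is a continuous path $(a,b,m):[0,1]\to\R^2\times[0,1]$ from $(0,0,0)$ to $(0,0,1)$ such that the compact set
\[
E=\bigcup_{u\in[0,1]}I\bigl(a(u),b(u),m(u)\bigr)
\]
has area less than $\varepsilon$.
\end{lemma}

To see why one segment is enough, suppose that we were allowed to move the square by the shears $(x,y)\mapsto(x+a+my,\,b+y)$. These commute with horizontal translations, so every vertical segment of the square would sweep a translate of $E$. Now a rotation by an angle at most $\delta$ is almost such a shear, if horizontal distances are magnified by $1/\delta$. Undoing the magnification multiplies areas by $\delta$, and this exactly pays for the $2\pi/\delta$ repetitions that make up a full rotation. Section~\ref{s:rot} carries this out and proves Theorem~\ref{t:main}.

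This reduction is the contribution of the present paper. Section~\ref{s:needle} is classical: it combines P\'al joins with the Perron tree \cite{Pe}, in the version of Schoenberg \cite{Sch}, written with binary digits as in Keich \cite{Ke}. Treating a curved family as a linear one on small scales is familiar from Sawyer \cite{Sa} and from Kolasa and Wolff \cite{KW}. The fact that a small perturbation of a motion adds little swept area is used in \cite[Lemma~2.1]{CC}, and the passage from rotations to shears is a group contraction in the sense of \.In\"on\"u and Wigner \cite{IW}. Our proof of Theorem~\ref{t:main} does not rely on any of these papers.

Since the motion is explicit, it also gives a quantitative statement, which we read off in Section~\ref{s:strips}.

\begin{theorem}\label{t:strips}
There is an absolute constant $C$ with the following property. For every $0<w\le 1/2$ the square $[0,1]^2$ has a full rotation during which each of the strips $[t,t+w]\times[0,1]$, $0\le t\le 1-w$, sweeps a set of area at most $C/\log(1/w)$.
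\end{theorem}

\section{Moving one needle, proof of Lemma~\ref{l:needle}}\label{s:needle}

\subsection{The Perron tree}
Fix a positive integer $n$. Every $m\in[0,1)$ can be written uniquely as
\[
m=\sum_{j=1}^n d_j2^{-j}+r,\qquad d_j\in\{0,1\},\quad 0\le r<2^{-n}.
\]
Define
\[
I_m=I\Bigl(-\sum_{j=1}^n\frac jn\,d_j2^{-j},\;0,\;m\Bigr).
\]
Then $I_0=I(0,0,0)$, and we also put $I_1=I(0,0,1)$. The foot of $I_m$ depends only on $d_1,\dots,d_n$, so up to a null set $T=\bigcup_{0\le m<1}I_m$ is a union of $2^n$ triangles.

\begin{claim}\label{c:tree}
We have $\lambda(T)\le 5/n$.
\end{claim}

\begin{proof}
Let $1\le k\le n$ and fix $y\in[\frac{k-1}n,\frac kn]$. The point of $I_m$ at height $y$ has first coordinate
\[
\sum_{j=1}^n\Bigl(y-\frac jn\Bigr)d_j2^{-j}+ry.
\]
As $m$ varies, the sum of the terms with $j\le k$ takes at most $2^k$ values. The rest of the expression is at most $2^{-n}$ and at least
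\[
-\sum_{j=k+1}^{\infty}\frac{j-k+1}{n}\,2^{-j}=-\frac3n\,2^{-k}.
\]
So the section of $T$ at height $y$ has length at most $3/n+2^{k-n}$. Integrating in $y$ gives
\[
\lambda(T)\le\frac1n\sum_{k=1}^n\Bigl(\frac3n+2^{k-n}\Bigr)\le\frac5n.\qedhere
\]
\end{proof}

\subsection{Removing the jumps}

\begin{proof}[Proof of Lemma~\ref{l:needle}]
As $m$ runs from $0$ to $1$, the needle $I_m$ moves continuously, except that it may jump on reaching one of the $2^n$ slopes $m=i2^{-n}$, $1\le i\le 2^n$. Let $\eta=4^{-n}$. For each of these slopes $m$ we replace the passage from $I_{m-\eta}$ to $I_m$ by a P\'al join, as follows.

The lines containing $I_{m-\eta}$ and $I_m$ have different slopes, so they meet at a point $P$. Slide the needle along the first line until its foot is at $P$. Keeping the foot there, increase the slope from $m-\eta$ to $m$. Then slide the needle along the second line to $I_m$. The two slides sweep line segments, and the middle step sweeps a triangle of area $\eta/2$.

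We obtain a continuous path from $I(0,0,0)$ to $I(0,0,1)$ with all slopes in $[0,1]$. By Claim~\ref{c:tree} the swept set $E$ satisfies
\begin{equation}\label{e:area}
\lambda(E)\le\lambda(T)+2^n\cdot\frac\eta2\le\frac6n,
\end{equation}
and it remains to take $n>6/\varepsilon$.
\end{proof}

\section{From the needle to the square, proof of Theorem~\ref{t:main}}\label{s:rot}

Let the path $(a,b,m)$ and the set $E$ be as in Lemma~\ref{l:needle}. Denote by $E_\rho$ the closed $\rho$-neighbourhood of $E$.

\subsection{Rotating by a small angle}
Let $0<\delta\le1$. Let $M_u$ be the clockwise rotation about the origin by the angle $\theta=\delta m(u)$, followed by the translation by $(\delta a(u),b(u))$. Omitting the argument $u$ of $a$, $b$ and $m$, we have
\[
M_u(x,y)=\bigl(\delta a+x\cos\theta+y\sin\theta,\;\;b-x\sin\theta+y\cos\theta\bigr).
\]
This is a motion from the identity to the clockwise rotation $R$ by $\delta$ about the origin. To measure the set swept by $\{t\}\times[0,1]$ we use the affine map
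\[
L_t(x,y)=\Bigl(\frac{x-t}{\delta},\;y\Bigr),
\]
which multiplies areas by $1/\delta$. The motion itself does not depend on $t$.

\begin{claim}\label{c:squeeze}
For all $t,y,u\in[0,1]$ we have $L_t(M_u(t,y))\in E_{3\delta}$.
\end{claim}

\begin{proof}
The point $(a+my,\,b+y)$ belongs to $E$. Subtracting it from $L_t(M_u(t,y))$ leaves
\[
\Bigl(\frac{t(\cos\theta-1)+y(\sin\theta-\theta)}{\delta},\;\;y(\cos\theta-1)-t\sin\theta\Bigr).
\]
Since $0\le\theta\le\delta$, both $|\cos\theta-1|$ and $|\sin\theta-\theta|$ are at most $\delta^2/2$, and $|\sin\theta|\le\delta$. So the two coordinates are at most $\delta$ and $2\delta$ in absolute value.
\end{proof}

\subsection{The full rotation}

\begin{proof}[Proof of Theorem~\ref{t:main}]
By Lemma~\ref{l:needle} we may fix the path so that $\lambda(E)<\varepsilon/(2\pi)$. Let $\delta=2\pi/N$, where $N\ge7$ is an integer. The motion $(R^k\circ M_u)_{u\in[0,1]}$ leads from $R^k$ to $R^{k+1}$. Performing these motions one after the other for $k=0,\dots,N-1$ gives a full rotation.

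Let $t\in[0,1]$. By Claim~\ref{c:squeeze}, during the $k$th motion the segment $\{t\}\times[0,1]$ stays in $R^k(L_t^{-1}(E_{3\delta}))$, a set of area $\delta\lambda(E_{3\delta})$. In total it therefore sweeps an area of at most
\[
N\delta\,\lambda(E_{3\delta})=2\pi\lambda(E_{3\delta}).
\]
This bound does not depend on $t$. As $E$ is compact, it tends to $2\pi\lambda(E)<\varepsilon$ when $N\to\infty$. So every large enough $N$ gives the required motion.
\end{proof}

\section{Rotating thin strips}\label{s:strips}

For Theorem~\ref{t:strips} we use the same motion and only keep track of how large $N$ has to be. All implied constants are absolute.

\begin{proof}[Proof of Theorem~\ref{t:strips}]
If $w>1/256$, we simply rotate the square about the origin. Otherwise let $n\ge1$ be the largest integer with $w\le256^{-n}$. Take the path of Section~\ref{s:needle} for this $n$, and the full rotation of Section~\ref{s:rot} with $N=16^n$ and $\delta=2\pi/N$. Then $w\le\delta^2$.

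The map $L_t\circ M_u$ is Lipschitz with constant $1/\delta$, so by Claim~\ref{c:squeeze} it sends $[t,t+w]\times[0,1]$ into $E_{4\delta}$. As before, this strip sweeps an area of at most $2\pi\lambda(E_{4\delta})$.

The feet of the needles $I_m$ lie in $[-1,0]\times\{0\}$, so the point $P$ of each join has second coordinate at most $1/\eta=4^n$ in absolute value. Hence $E$ is a union of $O(2^n)$ triangles and segments, each of diameter $O(4^n)$. Passing to the $4\delta$-neighbourhood adds an area of $O(4^n\delta)$ to each of them. By \eqref{e:area},
\[
\lambda(E_{4\delta})\le\frac6n+O(8^n\delta)=O\Bigl(\frac1n\Bigr)=O\Bigl(\frac1{\log(1/w)}\Bigr).\qedhere
\]
\end{proof}

The order of this bound cannot be improved, even for one strip. The set swept by the strip contains a $1\times w$ rectangle in every direction, and by C\'ordoba \cite{Co} every such measurable set has area at least $c/\log(1/w)$, where $c>0$ is an absolute constant.

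\end{document}
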